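\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dS}{\delta_{\mathcal{S}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title{On the maximal diameter of the soluble graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite insoluble group with soluble radical $R(G)$. The soluble graph of $G$ has vertex set $G\setminus R(G)$, two vertices being adjacent when they generate a soluble subgroup. Burness, Lucchini and Nemmi proved that its diameter is at most $5$ and asked whether this value occurs. We show that it occurs for the Monster. We then lower the bound to $4$, unless $G/R(G)$ is one of seven sporadic groups or an almost simple unitary group of odd prime dimension $n$ over a field whose size is bounded in terms of $n$. We also find the exact diameter for every alternating group. This proves a conjecture of the same authors and shows, unconditionally, that infinitely many simple groups have diameter $4$.
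\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $\mathcal{F}$ be a class of groups. One obtains a graph by joining two elements of $G$ whenever they generate a subgroup in $\mathcal{F}$, and then discarding the vertices that are joined to all others. The class of abelian groups gives the commuting graph. Its diameter can be arbitrarily large \cite{GP}, although each component has diameter at most $10$ when $Z(G)=1$ \cite{MP}. For the class of soluble groups, the discarded vertices form the soluble radical $R(G)$ by \cite{GKPS}, and we arrive at the subject of this paper.

\begin{deff}
For a finite insoluble group $G$, the \emph{soluble graph} $\Gamma_{\mathcal{S}}(G)$ is the graph on $G\setminus R(G)$ in which distinct $x,y$ are joined when $\la x,y\ra$ is soluble. Its diameter is denoted by $\dS(G)$.
\end{deff}

The graph appears in work of Bhowal, Nongsiang and Nath \cite{BNN}, and Akbari, Lewis, Mirzajani and Moghaddamfar \cite{ALMM} showed that it is connected with $\dS(G)\leqs 11$. The best known bound is $\dS(G)\leqs 5$, due to Burness, Lucchini and Nemmi \cite{BLN}. They found several simple groups with $\dS(G)=4$ and asked whether any group has $\dS(G)=5$ \cite[Problem 8.1]{BLN}. Our first result answers this question.

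\begin{theorem}\label{t:1}
The Monster satisfies $\dS(\mathbb{M})=5$. Hence the maximum of $\dS(G)$ over all finite insoluble groups is exactly $5$.
\end{theorem}

The second result shows that the extreme value is very unusual.

\begin{theorem}\label{t:2}
There is a function $c$ with the following property. If $G$ is a finite insoluble group, then $\dS(G)\leqs 4$, except possibly when one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G/R(G)$ is one of $\mathbb{M}$, $\mathbb{B}$, ${\rm Co}_2$, ${\rm Co}_3$, ${\rm McL}$, ${\rm HN}$, ${\rm O'N}$.
\item[{\rm (ii)}] $G/R(G)$ is almost simple with socle ${\rm U}_n(q)$, where $n$ is an odd prime not dividing $q$, the multiplicative order of $-q$ modulo $n$ is odd, and $q\leqs c(n)$.
\end{itemize}
\end{theorem}

\begin{corol}\label{c:rank}
Only finitely many almost simple groups of Lie type of any given rank have $\dS(G)=5$.
\end{corol}

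\begin{remk}
Theorem \ref{t:2} falls short of a complete classification of the groups with $\dS(G)=5$. The Monster is a genuine exception, but we have not decided whether any other group in (i) or (ii) is one. We do not give an explicit value for $c(n)$.
\end{remk}

It is also asked in \cite[Problem 8.2]{BLN} whether infinitely many groups with $R(G)=1$ have $\dS(G)\geqs 4$. This is proved there assuming that there are infinitely many Sophie Germain primes, and \cite[Conjecture 8.3]{BLN} predicts that $\dS(A_p)\geqs 4$ for every prime $p\geqs 11$ with $p\equiv 3 \pmod 4$. We prove the conjecture in an exact form.

\begin{theorem}\label{t:3}
Let $n\geqs 6$. Then $\dS(A_n)=4$ if $n\geqs 11$, $n$ is not a power of $2$, and $n$ or $n-1$ is a prime congruent to $3$ modulo $4$. In all other cases $\dS(A_n)=3$.
\end{theorem}

In particular, the bound $4$ in Theorem \ref{t:2} is attained by infinitely many simple groups.

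\begin{remk}
The closest earlier work on the Monster is due to Freedman \cite{F2}. Using the discovery in \cite{DLPP} that $59{:}29$ is a maximal subgroup, he showed that the non-generating graph of $\mathbb{M}$ has diameter $4$ or $5$, which implies $\dS(\mathbb{M})\geqs 4$. Like his arguments in \cite{F1,F2}, our proof of Theorem \ref{t:1} counts the neighbours of a subgroup of large prime order. It does not need the list of maximal subgroups of $\mathbb{M}$. Unitary groups of odd prime dimension also occur as exceptions in his theorem on intersection graphs \cite{F1}.
\end{remk}

\begin{remk}
Theorem \ref{t:1} settles two related points. By \cite[Corollary 7]{BLN}, the intersection graph of the nontrivial soluble subgroups of $G$ has diameter at most $6$. A path of length $d$ in that graph between subgroups $\la x\ra$ and $\la y\ra$ of prime order gives a walk of length at most $d-1$ from $x$ to $y$ in $\Gamma_{\mathcal{S}}(G)$, so our proof shows that $6$ is attained by $\mathbb{M}$. Also $\dS(\mathbb{M}\wr S_2)\leqs \dS(\mathbb{M})-2$, so \cite[Problem 8.7(ii)]{BLN} has a negative answer.
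\end{remk}

The paper is organised as follows. Section \ref{s:prel} lists the results of \cite{BLN} that we need and proves a lemma on pairs of parabolic subgroups. Sporadic groups are treated in Section \ref{s:spor} and alternating groups in Section \ref{s:alt}. In Section \ref{s:lie} we turn to groups of Lie type. The use of involutions in Weyl groups there comes from \cite[Section 6]{BLN}, where it is applied to elements of prime order. We extend it to arbitrary automorphisms, and then join any two of the elements that it leaves over by a path of length at most $4$. Section \ref{s:op} records the questions that remain. No new machine computation is used.

\section{Preliminaries}\label{s:prel}

\subsection{The soluble graph}

Suppose $R(G)=1$. For nontrivial $x,y\in G$, write $x\sim y$ if $\la x,y\ra$ is soluble, allowing $x=y$. Let $\delta(x,y)$ be the distance in $\Gamma_{\mathcal{S}}(G)$ and let $B_\ell(x)$ be the ball of radius $\ell$ about $x$. We repeatedly use the fact that if $x$ normalises a soluble subgroup $K$, then $x\sim z$ for all $1\ne z\in K$. Put
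\[
\mathcal{P}=\{p,\,p+1 \,:\, p\geqs 7 \text{ prime},\ p\equiv 3 \ ({\rm mod}\ 4)\}.
\]

\begin{thm}[Burness, Lucchini and Nemmi]\label{t:bln}
Let $G$ be a finite insoluble group.
\begin{itemize}
\item[{\rm (i)}] We have $\dS(G)=\dS(G/R(G))\leqs 5$, and $\dS(G)\leqs 3$ if $G/R(G)$ is not almost simple.
\item[{\rm (ii)}] If $R(G)=1$ and $G\ne {\rm M}_{23}$, then every vertex is within distance $2$ of an involution.
\item[{\rm (iii)}] If $G=S_n$, or $G$ is almost simple with socle ${\rm L}_2(q)$, then $\dS(G)\leqs 3$.
\item[{\rm (iv)}] If $G$ is almost simple with sporadic socle, then $\dS(G)\geqs 3$. Moreover $\dS(G)\leqs 4$, unless possibly $G$ is ${\rm Co}_1$, ${\rm Fi}_{23}$, ${\rm Fi}_{24}'$, ${\rm Th}$ or a group listed in Theorem \ref{t:2}(i).
\item[{\rm (v)}] Let $n\geqs 6$. If $n\notin\mathcal{P}$, or $n=7$, or $n$ is a power of $2$, then $\dS(A_n)=3$. For all other $n\leqs 60$ we have $\dS(A_n)\geqs 4$.
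\item[{\rm (vi)}] The Borel subgroups of a simple group of Lie type have even order, unless the group is isomorphic to some ${\rm L}_2(q)$.
\end{itemize}
\end{thm}

\begin{proof}
In \cite{BLN}, see Theorem 1, Lemma 2.2 and Theorem 3.3 for (i); Theorem 5 for (ii); Theorems 5.1 and 6.1 for (iii); Theorems 4.1 and 4.9 for (iv); Section 5, up to Lemma 5.4, for (v); and Lemma 6.4 for (vi).
\end{proof}

Call a nontrivial element \emph{good} if it lies in a soluble subgroup of even order, and \emph{bad} otherwise. Real elements are good, as is any element normalising a soluble subgroup of even order. Two involutions generate a dihedral group, so Theorem \ref{t:bln}(ii) gives the following.

\begin{lem}\label{l:good}
Suppose $R(G)=1$ and $G\ne {\rm M}_{23}$, and let $x,y\in G$ be nontrivial. If $x$ is good then $\delta(x,y)\leqs 4$, and if both are good then $\delta(x,y)\leqs 3$.
\end{lem}

\subsection{Parabolic subgroups}

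Let $G$ be almost simple, with socle $G_0$ of Lie type in characteristic $p$. Exclude ${\rm Sp}_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$. A parabolic subgroup of $G_0$ is \emph{self-opposite} if it is conjugate to its opposites. In twisted groups every parabolic subgroup has this property.

\begin{lem}\label{l:par}
For $i=1,2$, let $P_i$ be a proper parabolic subgroup of $G_0$ normalised by a nontrivial element $a_i\in G$.
\begin{itemize}
\item[{\rm (i)}] If $p$ is odd and $G_0$ has twisted rank at least $2$, then $\delta(a_1,a_2)\leqs 3$.
\item[{\rm (ii)}] Suppose $P_1$ and $P_2$ are conjugate in $G_0$ and self-opposite. If they are not opposite to each other, or if their Levi factors have nontrivial centre, then $\delta(a_1,a_2)\leqs 2$.
\end{itemize}
\end{lem}

\begin{proof}
Place $P_1$ and $P_2$ in a common apartment, with (twisted) root system $\Phi$ and Weyl group $W$. Let $\lambda_i$ be the unit vector through the barycentre of the face corresponding to $P_i$. Then $O_p(P_i)$ is generated by the root subgroups $U_\alpha$ with $(\alpha,\lambda_i)>0$.

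In (i), $\Phi$ is irreducible of rank at least $2$, so at least two non-proportional roots are positive on each $\lambda_i$. We can therefore choose roots $\alpha_i$, positive on $\lambda_i$, that do not point in opposite directions. They lie in a common positive system, so $\la U_{\alpha_1},U_{\alpha_2}\ra$ is a $p$-group. For $1\ne u_i\in U_{\alpha_i}$ we get $a_1\sim u_1\sim u_2\sim a_2$.

In (ii), both $-\lambda_1$ and $\lambda_2$ lie in the $W$-orbit of $\lambda_1$. If some root $\alpha$ is positive on $\lambda_1$ and $\lambda_2$, then $a_1\sim u\sim a_2$ for $1\ne u\in U_\alpha$. Otherwise no root hyperplane strictly separates $-\lambda_1$ from $\lambda_2$. These vectors then lie in a common closed chamber, so they are equal and $P_1$ is opposite to $P_2$. Now $L=P_1\cap P_2$ is a Levi factor of both groups and $O_p(P_i)Z(L)\leqs R(P_i)$. Hence $a_1\sim z\sim a_2$ for $1\ne z\in Z(L)$.
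\end{proof}

\section{Sporadic groups}\label{s:spor}

We begin with $G=\mathbb{M}$, which has order
\[
2^{46}\cdot 3^{20}\cdot 5^9\cdot 7^6\cdot 11^2\cdot 13^3\cdot 17\cdot 19\cdot 23\cdot 29\cdot 31\cdot 41\cdot 47\cdot 59\cdot 71.
\]
The following facts are taken from \cite{Atlas}.
\begin{itemize}
\item[(a)] A subgroup of order $59$ has normaliser $59{:}29$, a Frobenius group of order $1711$.
\item[(b)] A subgroup of order $29$ has centraliser of order $87$ and normaliser of order $2436$.
\item[(c)] Every nontrivial conjugacy class has more than $9\cdot 10^{19}$ elements.
\end{itemize}
In addition, a Sylow $2$-subgroup of $G$ lies in $2^{1+24}.{\rm Co}_1$, and ${\rm Co}_1$ has $2$-rank $11$ \cite[Table 5.6.1]{GLS}. So the $2$-rank of $G$ is at most $13+11=24$.

\begin{lem}\label{l:mon}
Let $K$ be a soluble subgroup of $\mathbb{M}$ containing an element $z$ of order $r\in\{29,59\}$. Then either $K$ normalises $\la z\ra$, or $r=29$ and $K$ has a normal subgroup of order $59$.
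\end{lem}

\begin{proof}
Suppose the Sylow subgroup $\la z\ra$ is not normal in $K$, so $O_r(K)=1$. The Fitting subgroup of $K$ contains its own centraliser, so $z$ acts nontrivially on $Q=O_\ell(K)$ for some prime $\ell\ne r$. It then acts nontrivially on $Q/\Phi(Q)$. Hence $\ell^d$ divides $|\mathbb{M}|$, where $d$ is the order of $\ell$ modulo $r$.

No prime divisor of $|\mathbb{M}|$ is congruent to $\pm1$ modulo $59$, and $2$ has order $58$ modulo $59$. This rules out $r=59$. Modulo $29$, the primes $3,5,7,11,13$ have orders $28,14,7,28,14$, and $59$ is the only prime divisor of $|\mathbb{M}|$ congruent to $1$. So $\ell\in\{2,59\}$. If $\ell=2$, then $z$ acts nontrivially on $\Omega_1(Z(Q))$ by (b). Since $2$ has order $28$ modulo $29$, this contradicts the bound on the $2$-rank. Thus $\ell=59$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $x\in G$ have order $59$ and set $H=N_G(\la x\ra)$. By Lemma \ref{l:mon}, $B_1(z)=H\setminus\{1\}$ for every $z\in H$ of order $59$.

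Let $a\in H$ have order $29$. By Sylow's theorem, $N_G(\la a\ra)$ permutes the conjugates of $H$ containing $a$ transitively, and the stabiliser of $H$ is $\la a\ra$. So there are $2436/29=84$ such conjugates, and Lemma \ref{l:mon} gives
\[
|B_1(a)|\leqs 2436+84\cdot 1711=146160.
\]
The set $B_1(a)$ contains $H\setminus\{1\}$ and depends only on $\la a\ra$. Since $H$ has $59$ subgroups of order $29$, we obtain $|B_2(x)|\leqs 59\cdot 146160<10^7$.

Choose $g\in G$ uniformly at random. For given $u,v\in B_2(x)$, the probability that $u^g=v$ is less than $(9\cdot 10^{19})^{-1}$ by (c). So $B_2(x)$ meets $B_2(x)^g=B_2(x^g)$ with probability less than $10^{14}/(9\cdot 10^{19})<1$. Hence $\delta(x,x^g)\geqs 5$ for some $g$, and Theorem \ref{t:bln}(i) gives equality.
\end{proof}

\begin{prop}\label{p:spor}
If $G\in\{{\rm Co}_1,{\rm Fi}_{23},{\rm Fi}_{24}',{\rm Th}\}$, then $\dS(G)=3$.
\end{prop}

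\begin{proof}
By Theorem \ref{t:bln}(iv) and Lemma \ref{l:good}, it suffices to show that every non-real element $x$ of odd order is good. We use the data in \cite{Atlas}. Either $|x|\in\{23,27,31,39\}$, or $G={\rm Th}$ and $|x|=15$. In the latter case $|C_G(x)|=30$.

If $|x|\in\{23,31\}$, then $x$ lies in a subgroup $2^{11}{:}{\rm M}_{24}$, $2^{11}.{\rm M}_{23}$, $2^{11}.{\rm M}_{24}$ or $2^5.{\rm L}_5(2)$, and so normalises a nontrivial $2$-group. If $|x|=39$, then $z=x^3$ is real and $|C_G(z)|\in\{39,78,156,234\}$, so $N_G(\la z\ra)$ is soluble of even order. Finally, let $|x|=27$ and let $P$ be a Sylow $3$-subgroup containing $x$. All elements of order $3$ are real, so by Burnside's fusion lemma $N_G(P)$ contains an element inverting a nontrivial element of $Z(P)$. Thus $x\in P\la t\ra$ for some involution $t\in N_G(P)$.
\end{proof}

\section{Alternating groups}\label{s:alt}

In this section we prove Theorem \ref{t:3}, starting with the upper bound.

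\begin{prop}\label{p:altup}
If $n\in\mathcal{P}$, then $\dS(A_n)\leqs 4$.
\end{prop}

\begin{proof}
Let $p$ be the prime in $\{n-1,n\}$, and let $x\in A_n$ be a nontrivial element of odd order that is not a $p$-cycle. Then $x$ has two nontrivial cycles, or one nontrivial cycle and two fixed points. By inverting cycles or swapping fixed points, we get a four-group in $S_n$ normalising the abelian group generated by the cycles of $x$. This four-group meets $A_n$ nontrivially, so $x$ is good. By Lemma \ref{l:good}, it remains to join two $p$-cycles $x$ and $y$.

The group $H=N_{A_n}(\la x\ra)$ has odd order $p(p-1)/2$. Let $r$ be a prime divisor of $(p-1)/2$, and choose elements $a$ and $b$ of order $r$ normalising $\la x\ra$ and $\la y\ra$ respectively. Each has $m=(p-1)/r$ cycles of length $r$ and at most two fixed points. Note that $m$ is even.

Suppose $m\geqs 4$. Form the bipartite multigraph on the $r$-cycles of $a$ and those of $b$, with one edge for each point moved by both elements. It has at least $mr-2>2r$ edges and maximum degree at most $r$, so by K\"onig's theorem it has a matching of size $3$. Thus there is a $3$-cycle $c$ whose points lie in distinct $r$-cycles of $a$ and in distinct $r$-cycles of $b$. The $\la a\ra$-conjugates of $c$ have disjoint supports, so $\la a,c\ra$ is soluble. The same holds for $\la b,c\ra$, and $x\sim a\sim c\sim b\sim y$.

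Now suppose $m=2$, so $p=2r+1$. Let $\Delta$ be the support of $x$. For $u\in\Delta$, the stabiliser $H_u$ has two orbits of length $r$, and it preserves $r$ perfect matchings between them. Two edges of such a matching define a double transposition $c$ with $\la H_u,c\ra\leqs C_2\wr C_r$, so $c\in B_2(x)$. Since $H$ acts regularly on the $2$-subsets of $\Delta$, a unique element of $H$ maps the first edge to the second. Hence $c$ determines both $u$ and the matching. We have therefore found $pr\binom r2$ distinct double transpositions in $B_2(x)$, out of the $3\binom p4=p(2r-1)\binom r2$ supported on $\Delta$. The proportion $r/(2r-1)$ exceeds $1/2$. As $H$ is transitive on $\Delta$, the proportion is the same among the double transpositions fixing any given point of $\Delta$. The supports of $x$ and $y$ differ in at most one point each, so $B_2(x)\cap B_2(y)\ne\emptyset$.
\end{proof}

For the lower bound we show that two random almost semiregular permutations rarely generate a soluble group. An estimate of this kind with an unspecified constant, which would suffice for all large $p$, is given by Lucchini \cite[Lemma 5]{Luc}. We need explicit constants. The next lemma is an elementary analogue of the character bound of Fomin and Lulov \cite{FL}. We use the inequalities $\sqrt{2\pi t}\,(t/\ee)^t\leqs t!\leqs \ee\sqrt t\,(t/\ee)^t$.

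\begin{lem}\label{l:count}
Let $a\in S_p$ have odd prime order $r$ and at most one fixed point. Let $D$ be a finite set, let $\bar a\in{\rm Sym}(D)$, and let $X$ be the set of maps $\varphi:\{1,\ldots,p\}\to D$ with prescribed fibre sizes $t_i$, $i\in D$. Let $N$ be the number of $\varphi\in X$ that intertwine $a$ with $\bar a$, in the sense that $\varphi(j^a)=\varphi(j)^{\bar a}$ for all $j$. Then $N\leqs \ee\sqrt{p/3}\,|X|^{1/3}$, and $N\leqs |X|^{1/3}$ if $\bar a=1$.
\end{lem}

\begin{proof}
We may assume that $N>0$ and that all $t_i>0$. Then $\bar a^r=1$, and $t_i$ is constant on the orbits of $\bar a$. A fixed point of $a$ must be sent to the unique $\bar a$-fixed $i$ with $r\nmid t_i$. Deleting this point and reducing $t_i$ by one preserves $N$ and does not increase $|X|$. So assume that $a$ has $m\leqs p/3$ cycles, all of length $r$, and $|X|=(rm)!/\prod_i t_i!$.

An orbit $O$ of $\bar a$ containing $i$ is the image of $m_O=|O|t_i/r$ cycles, each of which can be mapped onto $O$ in $|O|$ ways. Therefore
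\[
N=m!\prod_O\frac{|O|^{m_O}}{m_O!}=r^m m!\prod_{|O|=r}\frac1{m_O!}\prod_{|O|=1}\frac1{r^{m_O}m_O!}.
\]
If $\bar a=1$, then $N^r$ counts the maps in $X$ having fibre sizes $t_i/r$ on each of $r$ given disjoint $m$-sets, so $N^r\leqs |X|$. In general, the inequality $(r^jj!)^r\geqs (rj)!$ gives
\[
N^r\leqs \frac{(r^mm!)^r}{(rm)!}\,|X|\leqs (\ee\sqrt m)^r|X|.
\]
The result follows since $r\geqs 3$.
\end{proof}

\begin{lem}\label{l:stir}
Let $d=\ell^j\geqs 3$ be a prime power, let $u=dt\geqs 45$ and put $A=|{\rm AGL}_j(\ell)|$. Then $u!/(t!)^d\geqs 3^uA^3/(432u)$.
\end{lem}

\begin{proof}
We have $u!/(t!)^d\geqs\sqrt{2\pi u}\,d^u(\ee\sqrt t)^{-d}$. For $d=3$, this is $3\sqrt{6\pi}\,\ee^{-3}3^u/u>3^u/(2u)$, and $A=6$. For $d\in\{4,5,7\}$, the condition $t\geqs 45/d$ gives $(d/3)^t\geqs\ee\sqrt t$, and $A^3\leqs 42^3<432u\sqrt{2\pi u}$.

For $d\geqs 8$ it suffices to show that $(d/3)^t\geqs \ee\sqrt t\,\beta(d)$, where $\beta(d)=d^{3(1+\log_2d)/d}\geqs A^{3/d}$. The function $\beta$ is decreasing on $[8,\infty)$, with $\beta(8)<23$, $\beta(23)<10$ and $\beta(45)<5.3$. So we need only consider the pairs $(t,d)=(1,45)$, $(2,23)$, $(3,15)$, $(4,12)$, $(5,9)$, and $(t,8)$ with $t\geqs 6$. In each case the inequality follows from these values.
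\end{proof}

\begin{prop}\label{p:altlow}
Let $p\geqs 67$ be a prime with $p\equiv 3\pmod 4$ and let $H={\rm AGL}_1(p)\cap A_p$. Then there exists $g\in S_p$ such that $\la a,b^g\ra$ is insoluble for all nontrivial $a,b\in H$.
\end{prop}

\begin{proof}
It suffices to let $a$ and $b$ run over generators of the subgroups of prime order in $H$, one for each subgroup. These satisfy the hypotheses of Lemma \ref{l:count}. There are $1+p\omega$ such subgroups, where $\omega$ is the number of prime divisors of the odd number $(p-1)/2$. Now $\omega\leqs 2$ if $p<211$, and $\omega\leqs\log_3p$ always. So $\omega\leqs p/33$ and $1+p\omega\leqs p^2/32$.

Fix $a$ and $b$, choose $g$ uniformly at random and put $K=\la a,b^g\ra$. Either $K$ preserves a set of size $k$ with $p/3\leqs k\leqs p/2$, or it has an orbit of size $u>2p/3$.

By Lemma \ref{l:count}, each of $a$ and $b$ preserves at most $\binom pk^{1/3}$ sets of size $k$. So $K$ preserves one with probability at most $\binom pk^{-1/3}$. In our range $\binom pk\geqs (27/4)^{p/3}/\sqrt{2p}$, by the entropy bound \cite[Chapter 10, Lemma 7]{MS}. Thus the first alternative has probability at most
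\[
\eta_1=(p/6+1)(2p)^{1/6}(27/4)^{-p/9}.
\]

Suppose $K$ is soluble with an orbit of size $u>2p/3$, so $u\geqs 45$. Choose a system of $d$ maximal blocks of size $t$ in this orbit, allowing $t=1$. The group induced on the blocks is primitive and soluble, so $d=\ell^j$ is a prime power and this group lies in ${\rm AGL}_j(\ell)$. Also $d\geqs 3$, since $a$ and $b$ have odd order. Let $X$ be the set of maps to $\F_\ell^j\cup\{*\}$ with a fibre of size $p-u$ over $*$ and all other fibres of size $t$. Then some $\varphi\in X$ intertwines $a$ and $b^g$ with elements $\bar a$ and $\bar b$ of ${\rm AGL}_j(\ell)$, which we regard as fixing $*$.

Put $A=|{\rm AGL}_j(\ell)|$. By Lemma \ref{l:count}, for given $u$ and $d$ the expected number of such triples $(\varphi,\bar a,\bar b)$ is at most $A^2(\ee^2p/3)|X|^{-1/3}$. The group ${\rm AGL}_j(\ell)$ acts freely on these triples, so one exists with probability at most $A(\ee^2p/3)|X|^{-1/3}$. Since $p-u<p/3$, we have $\binom pu\geqs 3^{p-u}$, and Lemma \ref{l:stir} gives $|X|\geqs 3^pA^3/(432p)$. There are at most $p/3+1$ choices for $u$, each with at most $\log_2p$ prime power divisors $d$. So the probability that $K$ is soluble and the second alternative holds is at most
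\[
\eta_2=(p/3+1)(\log_2p)(\ee^2p/3)(432p)^{1/3}\,3^{-p/3}.
\]

The functions $p^4\eta_1/1024$ and $p^4\eta_2/1024$ are decreasing for $p\geqs 67$, and at $p=67$ they are less than $0.37$ and $0.32$ respectively. Summing over the pairs $(a,b)$, we see that $g$ fails with probability less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Theorem \ref{t:bln}(v) and Proposition \ref{p:altup}, it remains to show that $\dS(A_n)\geqs 4$ when $n\in\{p,p+1\}$ is not a power of $2$, for a prime $p\geqs 67$ with $p\equiv3\pmod 4$. Let $x$ be a $p$-cycle in the subgroup $H$ of Proposition \ref{p:altlow}, and let $K\leqs A_n$ be soluble with $x\in K$. If $K$ were transitive of degree $p+1$, then it would be $2$-transitive, and the even number $p+1$ would be a prime power. So $K\leqs A_p$, and $K\leqs H$ by Galois' theorem. Hence $B_1(x)=H\setminus\{1\}$, and $\delta(x,x^g)\geqs 4$ for the element $g$ given by Proposition \ref{p:altlow}.
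\end{proof}

\section{Groups of Lie type}\label{s:lie}

Let $G$ be almost simple with socle $G_0$ of Lie type over $\F_q$, in characteristic $p$. By Theorem \ref{t:bln}(iii), we may assume that $G_0$ is not isomorphic to a two-dimensional linear group, and we regard $G_2(2)'$ as ${\rm U}_3(3)$. In ${}^2F_4(2)'$ all elements of odd order are real \cite{Atlas}, so Lemma \ref{l:good} disposes of this socle. Thus $G_0=O^{p'}(\bar G^F)$, where $\bar G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism.

\subsection{Bad elements}

Call an element of $G$ \emph{parabolic} if it normalises a nontrivial $p$-subgroup of $G_0$. By the Borel--Tits theorem \cite[Section 3.1]{GLS}, this holds if and only if it normalises a proper parabolic subgroup of $G_0$. Call an element \emph{elliptic} if it is bad and not parabolic.

\begin{lem}\label{l:badpar}
Suppose $x'\in G$ is bad and parabolic. Then $G_0$ is not a unitary group of odd dimension, and $\delta(x,x')\leqs 4$ whenever $x\sim a$ for some nontrivial parabolic element $a$.
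\end{lem}

\begin{proof}
Since $x'$ normalises no soluble subgroup of even order, $p$ is odd, and $G_0$ has twisted rank at least $2$ by Theorem \ref{t:bln}(vi). So $\delta(a,x')\leqs 3$ by Lemma \ref{l:par}(i). If $G_0={\rm U}_n(q)$, then $x'$ normalises the stabiliser of a totally isotropic $k$-space for some $k\geqs1$. For odd $n$, the soluble radical of this stabiliser contains the involution ${\rm diag}(-I_k,I_{n-2k},-I_k)$, a contradiction.
\end{proof}

\begin{prop}\label{p:ell}
Let $x\in G$ be elliptic. Then there are an $F$-stable maximal torus $\bar T$ with Weyl group $W$, an element $w\in W$ and an odd integer $e$ such that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $G_0=E_6^\epsilon(q)$ and $w$ has order $9$.
\item[{\rm (b)}] $G_0={\rm L}_n(q)$, $n$ is odd and $w$ is an $n$-cycle.
\item[{\rm (c)}] $G_0={\rm P\Omega}_{2m}^-(q)$, $m\geqs5$ is odd and $w$ is an $m$-cycle in $S_m<W$.
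\item[{\rm (d)}] $G_0={\rm U}_n(q)$ and the cycles of $w$ have distinct odd lengths.
\end{itemize}
Moreover, $q$ is an $e$-th power and $F$ acts on the characters of $\bar T$ as $\epsilon qw^e$, where $\epsilon=-$ if $G_0$ is twisted and $\epsilon=+$ otherwise. The preimage $N_x$ of $C_W(w)$ in $N_{G_0}(\bar T)$ has odd order, maps onto $C_W(w)$ and is normalised by $\bar T^F$, and $x\sim a$ for all $1\ne a\in N_x$.
\end{prop}

\begin{proof}
We use the description of automorphisms in \cite[Sections 1.15 and 2.5]{GLS}. Let ${\rm Aut}_0(\bar G)$ be the group of algebraic automorphisms of $\bar G$, and let ${\rm Aut}_1(\bar G)$ be the group generated by these and the Steinberg endomorphisms. Then ${\rm Aut}_1(\bar G)/{\rm Aut}_0(\bar G)$ is infinite cyclic, and restriction gives $C_{{\rm Aut}_1(\bar G)}(F)/\la F\ra\cong{\rm Aut}(G_0)$.

Let $A$ be the preimage of $\la x\ra$, which is an abelian group. The intersection $A\cap{\rm Aut}_0(\bar G)$ embeds in $\la x\ra$, so it is generated by an element $y$ of odd order. Thus $A=\la y\ra\times\la\sigma\ra$ for a Steinberg endomorphism $\sigma$, and $F\in\sigma^e\la y\ra$ with $e$ odd. Since $x$ is not parabolic, $A$ normalises no nontrivial closed connected unipotent subgroup of $\bar G$: the $F$-fixed points of such a subgroup would form a nontrivial $p$-group.

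Put $C=C_{\bar G}(y)^\circ$. The unipotent radical of a $\sigma$-stable Borel subgroup of $C$ is $A$-invariant, so it is trivial and $C$ is a torus. Hence $\bar T=C_{\bar G}(C)$ is an $A$-invariant connected reductive subgroup of maximal rank. The connected centraliser of $y$ in the semisimple group $[\bar T,\bar T]$ lies in its centre, so it is trivial. A connected group admitting an algebraic automorphism with finitely many fixed points is soluble \cite[10.12]{St}. Therefore $[\bar T,\bar T]=1$ and $\bar T$ is a maximal torus.

By the Lang--Steinberg theorem and the equality $\bar G^F=G_0\bar T^F$, the group $N_{G_0}(\bar T)$ maps onto $W^F$, with abelian kernel. If $v\in W$ is fixed by $A$, then the preimage of $\la v\ra$ is soluble and normalised by $x$. As $x$ is bad, the group $W^A$ of such elements has odd order. In particular $|Z(W)|\ne 2$, so $\bar G$ has type $A_{n-1}$ with $n\geqs3$, type $D_m$ with $m\geqs 5$ odd, or type $E_6$.

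In these types $y$ is inner, since it has odd order. So $\dim C$ is at least the rank of $\bar G$, whence $C=\bar T$ and $y$ centralises $\bar T$. The automorphism group of the root system is $W\times\{\pm1\}$, so $\sigma$ acts on characters as $\epsilon q_0w$ for some $w\in W$, some sign $\epsilon$ and some power $q_0$ of $p$. Then $F$ acts as $\epsilon q_0^ew^e$, and $W^A=C_W(w)$. Also, $\epsilon w$ has no eigenvalue $1$, for otherwise the root subgroups that are positive on a fixed cocharacter would generate an $A$-invariant connected unipotent subgroup.

It remains to list the $w$ with $|C_W(w)|$ odd. In type $E_6$ they are the elements of order $9$ (see \cite{Car}). In type $A_{n-1}$ the cycles of $w$ have distinct odd lengths, and the eigenvalue condition leaves only $n$-cycles when $\epsilon=+$. In type $D_m$ the element $w$ has odd order, so we may take $w\in S_m$. If it had two cycles, it would commute with the sign change on their union. So $w$ is an $m$-cycle, and the eigenvalue condition forces $\epsilon=-$. In every case $C_W(w)$ is abelian, so $N_x\la x\ra$ is soluble, and the last assertions follow.
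\end{proof}

For the rest of this section, $x$ and $x'$ are elliptic, and $\bar T'$, $w'$, $e'$ are the data attached to $x'$. To prove that $\delta(x,x')\leqs 4$, it is enough to find nontrivial $a\in N_x$ and $b\in N_{x'}$ with $\delta(a,b)\leqs 2$.

\subsection{Exceptional groups}

\begin{prop}\label{p:e6}
If $G_0=E_6^\epsilon(q)$, then $N_x$ contains a nontrivial parabolic element and $\delta(x,x')\leqs 4$.
\end{prop}

\begin{proof}
The element $v=w^3$ has characteristic polynomial $(X^2+X+1)^3$, and it is a Coxeter element of a subsystem $A_2^3$ \cite{Car}. Since $v$ has no eigenvalue $1$, its lifts to $N_{\bar G}(\bar T)$ are all $\bar T$-conjugate. One lift is a product of three commuting permutation matrices of order $3$, so all lifts have order $3$. Choose a lift $a\in N_x$, and choose $b\in N_{x'}$ in the same way. If $p=3$, then $a$ and $b$ lie in Borel subgroups. Their Levi factors are nontrivial abelian groups, so Lemma \ref{l:par}(ii) applies.

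Assume $p\ne3$. The element $a$ permutes the $72$ root spaces freely and fixes no nonzero vector in ${\rm Lie}(\bar T)$. Its centraliser therefore has dimension $24$, and so has type $A_2^3$ \cite[Table 4.7.1]{GLS}. Let $\hat G$ be the simply connected cover of $\bar G$ and lift $a$ to $\hat a\in\hat G^F$. Then $C_{\hat G}(\hat a)$ is a central product of three root subgroups ${\rm SL}_3$. Its centre is elementary abelian of order $9$, and the four subgroups of order $3$ in it are $Z(\hat G)$ and the centres of the three factors. So $\hat a$ lies in exactly one factor $\bar K$, which must be $F$-stable. Thus $\bar K^F$ is ${\rm SL}_3(q)$ or ${\rm SU}_3(q)$.

Every $F$-stable root subgroup $U$ of $\bar K$ is centralised by $\hat a$. So $a$ lies in the parabolic subgroup $N_{G_0}(U)$, which is self-opposite. Similarly, $b$ centralises an $F$-stable root subgroup $U'$. By Lemma \ref{l:par}(ii), it suffices to choose $U$ so that $N_{G_0}(U)$ is not opposite to $N_{G_0}(U')$.

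Let $f$ be the invariant bilinear form on ${\rm Lie}(\hat G)$ that pairs opposite root vectors of a Chevalley basis to $\pm 1$. It is defined over $\F_q$. Any two root subgroups can be conjugated simultaneously to standard ones, so their normalisers are opposite if and only if $f$ pairs their Lie algebras nontrivially. Let $z$ be an $F$-fixed generator of ${\rm Lie}(U')$. We need a nilpotent matrix of rank one in ${\rm Lie}(\bar K)^F$ annihilated by the $\F_q$-linear functional $f(\cdot,z)$.

In $\mathfrak{sl}_3(q)$ there is one in the span of the elementary matrices $E_{12}$ and $E_{13}$. In $\mathfrak{su}_3(q)$, fix $\tau\in\F_{q^2}^\times$ with $\tau^q=-\tau$, and consider the matrices $\tau u\bar u^{T}$ with $u\in\F_{q^2}^3$ nonzero and isotropic. We then need a common nontrivial zero of two quadratic forms in six variables over $\F_q$. This exists by the Chevalley--Warning theorem.
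\end{proof}

\subsection{Classical groups}

Let $V$ be the natural module for $G_0$. We identify matrices with their images in $G_0$.

First we construct some elements of $N_x$. Over the algebraic closure, take a basis of weight vectors for $\bar T$, hyperbolic in case (c). Let $S_n$ act by permutation matrices; in case (c), let $S_m$ act in the same way on both halves of the basis. These matrices are fixed by the standard Steinberg endomorphism of the relevant type attached to this basis, which in case (c) we take to interchange the two halves. By the Lang--Steinberg theorem, we can rescale the basis so that $F$ differs from this endomorphism by conjugation by a power of the permutation matrix of $w$. So for each $v\in C_W(w)$, the permutation matrix $a_v$ is fixed by $F$. It has odd order, so it lies in ${\rm SL}_n^\epsilon(q)$ or $\Omega_{2m}^-(q)$, and hence $a_v\in N_x$. In cases (b) and (d), $\dim C_V(a_v)$ is the number of cycles of $v$.

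\begin{prop}\label{p:lin}
If $G_0={\rm L}_n(q)$ or ${\rm P\Omega}_{2m}^-(q)$, then $N_x$ contains a nontrivial parabolic element and $\delta(x,x')\leqs 4$.
\end{prop}

\begin{proof}
Let $G_0={\rm L}_n(q)$. We claim that every hyperplane of $V$ contains a $1$-space fixed by a nontrivial element of $N_x$. If $n$ is composite, take $v\in\la w\ra$ of prime order, so that $\dim C_V(a_v)\geqs 3$. If $n$ is prime and $n\nmid e$, then $\bar T^F$ is a Singer subgroup. It is transitive on $1$-spaces, and $a_w$ fixes one of them. If $n$ is prime and $n\mid e$, then $\bar T$ is split and $q\geqs 2^n$. In this case $N_x$ contains a nonscalar element ${\rm diag}(\lambda^{1-n},\lambda,\ldots,\lambda)$, which has an eigenspace of dimension $n-1\geqs2$. The claim follows.

Now $b=a_{w'}\in N_{x'}$ fixes a hyperplane $U'$. Choose $1\ne a\in N_x$ fixing a $1$-space $U\subseteq U'$. A transvection with centre $U$ and axis $U'$ lies in the unipotent radicals of the stabilisers of both $U$ and $U'$. Hence $\delta(a,b)\leqs 2$.

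Next let $G_0={\rm P\Omega}_{2m}^-(q)$ and put $a=a_v$, where $v\in\la w\ra$ has prime order $s$. We claim that $a$ fixes a totally singular $(m-1)$-space. If $s=p$, then $a$ lies in a Borel subgroup and this is clear. Otherwise every eigenvalue of $a$ has even multiplicity $2m/s$. So the constituents of $[V,a]$ pair off, and $[V,a]$ has an invariant totally singular subspace of half its dimension. Then $C_V(a)$ has minus type, and adding a maximal totally singular subspace of $C_V(a)$ proves the claim.

The same argument applies to $x'$. The stabiliser of a totally singular $(m-1)$-space has a Levi factor whose centre contains $\Omega_2^-(q)\ne1$, so Lemma \ref{l:par}(ii) completes the proof.
\end{proof}

\begin{prop}\label{p:uni}
Let $G_0={\rm U}_n(q)$. If $n$ is even, then $N_x$ contains a nontrivial parabolic element. Moreover $\delta(x,x')\leqs 4$, unless possibly $n$ is an odd prime, $n\ne p$ and $-q$ has odd order modulo $n$.
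\end{prop}

\begin{proof}
Let $h$ be the hermitian form on $V$, and recall that every subspace of dimension at least $2$ contains a nonzero isotropic vector. Define $a=a_v$ as follows. If $w$ is an $n$-cycle, let $v\in\la w\ra$ have prime order. Otherwise let $v$ be the shortest nontrivial cycle of $w$. Define $b\in N_{x'}$ in the same way.

Then $\dim C_V(a)\geqs3$ with two exceptions. If $w$ has cycle type $(n-1,1)$, the dimension is $2$, and if $w$ is an $n$-cycle with $n$ prime, it is $1$. This proves the first assertion.

Suppose first that both fixed spaces have dimension at least $2$, so $a$ and $b$ fix isotropic $1$-spaces. By Lemma \ref{l:par}(ii), we are done if these $1$-spaces can be chosen to be orthogonal. We are also done if $q>2$, because the centre of the Levi factor then contains a nonscalar element ${\rm diag}(\lambda,I_{n-2},\lambda^{-1})$ with $\lambda\in\F_q^\times$. If $\dim C_V(a)\geqs 3$, choose a nonzero isotropic vector $u'\in C_V(b)$ and then one in $C_V(a)\cap (u')^\perp$. The same works if $\dim C_V(b)\geqs 3$.

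This leaves the case where $q=2$, $e=e'=1$ and both $w$ and $w'$ have type $(n-1,1)$. Here $V=\la z\ra\perp V_1$ and $C_V(a)=\la z,z_1\ra$, with $z_1\in V_1$ and $h(z,z)=h(z_1,z_1)=1$. The group $\bar T^F$ is the image of a cyclic group $T_1$ of order $2^{n-1}+1$, which fixes $z$ and is irreducible on $V_1$. For $t\in T_1$ and $\mu\in\F_4^\times$, the vector $z+\mu z_1t$ is isotropic and is fixed by $a^t\in N_x$. These vectors span $V$, and so do the corresponding vectors for $x'$. Choose one of the latter, $u'$, with $h(z,u')\ne0$. Since $u'\notin\la z\ra=V_1^\perp$, we have $h(z_1t,u')\ne0$ for some $t$. Then $z+\mu z_1t$ is orthogonal to $u'$ for a suitable $\mu$, as required.

Finally, suppose that $n$ is prime and $w$ is an $n$-cycle, and that either $n=p$ or $-q$ has even order modulo $n$. We claim that $a$ fixes a totally isotropic subspace $U$ of dimension $k=(n-1)/2$. This is clear if $n=p$. Otherwise the eigenvalues of $a$ are the $n$ distinct $n$-th roots of unity. A constituent of $V$ with eigenvalue $\zeta\ne1$ is nondegenerate only if $\zeta^{-q}=\zeta^{q^{2i}}$ for some $i$, which would give $-q$ odd order modulo $n$. So the nontrivial constituents fall into dual pairs of totally isotropic spaces, and the claim follows.

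If $w'$ is also an $n$-cycle, apply Lemma \ref{l:par}(ii) to the stabilisers of totally isotropic $k$-spaces. The centre of the Levi factor contains the $q^2-1$ matrices ${\rm diag}(\lambda I_k,\lambda^{k(q-1)},\lambda^{-q}I_k)$. At most $(n,q+1)$ of these are scalar, and $(n,q+1)<q^2-1$ because $(n,q)\ne(3,2)$.

If $w'$ is not an $n$-cycle, then it has at least three cycles, two of which are nontrivial. Hence $\dim C_V(b)\geqs n-k+1$ and $U\cap C_V(b)\ne0$. A unitary transvection with centre in this intersection commutes with $b$ and lies in the unipotent radical of the stabiliser of $U$. So $\delta(a,b)\leqs 2$.
\end{proof}

\subsection{Unitary groups of prime dimension}

Now let $G_0={\rm U}_n(q)$, where $n\ne p$ is a fixed odd prime and $q$ is large. All implied constants depend only on $n$. We use the following standard consequence of the Lang--Weil estimates \cite{LW} and the theorem on fibre dimensions (see \cite[Section 3]{BGT} for the uniformity).

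\begin{itemize}
\item[(LW)] Let $\theta:X\to Y$ be a dominant morphism of absolutely irreducible varieties, all defined over $\F_q$ by boundedly many polynomials of bounded degree in boundedly many variables, with $q$ large. After deleting a proportion $O(1/q)$ of $X(\F_q)$, every fibre of $\theta$ contains $O(|X(\F_q)|/|Y(\F_q)|)$ of the remaining points.
\end{itemize}

Let $\mathcal{Y}$ be the irreducible variety of $n\times n$ idempotent matrices of rank one, on which $\bar G$ acts by conjugation. On ${\rm GL}_n$ we have $F(g)=(g^*)^{-1}$, where $*$ is a semilinear anti-automorphism of the matrix algebra extending the adjoint map of ${\rm End}(V)$. Let $F$ act on $\mathcal{Y}$ by $\pi\mapsto\pi^*$. Then $\mathcal{Y}^F$ consists of the orthogonal projections onto nondegenerate $1$-spaces of $V$, and $G_0$ is transitive on it. Fix $\lambda$ with $\lambda^{q+1}=1\ne\lambda^n$. For $\pi\in\mathcal{Y}^F$, put
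\[
c_\pi=\lambda(1-\pi)+\lambda^{1-n}\pi,
\]
which is a nonscalar element of ${\rm SU}_n(q)$.

\begin{lem}\label{l:dense}
There is $\rho>0$, depending only on $n$, such that the following holds for large $q$. For each elliptic $x$ there is a $\bar T^F$-invariant set $\mathcal{R}_x\subseteq\mathcal{Y}^F$ with $|\mathcal{R}_x|\geqs\rho|\mathcal{Y}^F|$ and $c_\pi\in B_2(x)$ for all $\pi\in\mathcal{R}_x$.
\end{lem}

\begin{proof}
Let $v$ be a cycle of $w$ of length $l>1$ and put $a=a_v$. We first show that $p\nmid l$. This is clear if $l=n$. Otherwise $w$ has at least three cycles. If $p$ were odd, the diagonal matrix with entries $-1$ on two of the cycles and $1$ elsewhere would be an involution in $N_x$. So $p=2$, while $l$ is odd.

Consider the $F$-stable variety
\[
\mathcal{Z}=\{\pi\in\mathcal{Y} \,:\, {\rm tr}(\pi a^i)=0 \text{ for } 0<i<l\}.
\]
If $\pi\in\mathcal{Z}^F$, then the $l$ translates of the image of $\pi$ under $\la a\ra$ are pairwise orthogonal. So the $\la a\ra$-conjugates of $c_\pi$ commute, and $x\sim a\sim c_\pi$. We take $\mathcal{R}_x$ to be the set of $\bar T^F$-conjugates of elements of $\mathcal{Z}^F$. By (LW), it suffices to show that $\mathcal{Z}$ is irreducible and that conjugation gives a dominant map $\bar T\times\mathcal{Z}\to\mathcal{Y}$.

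Let $E_0,\ldots,E_{l-1}$ be the projections onto the eigenspaces of $a$. Then $\pi\in\mathcal{Z}$ if and only if ${\rm tr}(\pi E_j)=1/l$ for all $j$. So $\mathcal{Z}$ is a single orbit of the connected group $C_{{\rm GL}_n}(a)$, and it is irreducible.

In the basis of weight vectors, write $\pi=(u_i\phi_j)$, with diagonal entries $d_i=u_i\phi_i$. If these entries are all nonzero, they determine the $\bar T$-orbit of $\pi$. So we must show that the diagonals of the elements of $\mathcal{Z}$ are dense in the hyperplane $\sum d_i=1$. We use the Fourier transform familiar from the study of cyclic roots (see \cite{Haa}).

Assume $v=(1,\ldots,l)$ and let $\zeta$ be a primitive $l$-th root of unity. Fix $d_{l+1},\ldots,d_n$, with sum $\kappa\ne1/l$. For $j\in\mathbb{Z}/l\mathbb{Z}$, put $s_j=\sum_{i\leqs l}\zeta^{ij}u_i$ and $s_j'=\sum_{i\leqs l}\zeta^{-ij}\phi_i$. The conditions defining $\mathcal{Z}$ become $s_js_j'=\gamma_j$, where $\gamma_0=1-l\kappa$ and $\gamma_j=1$ for $j\ne0$. So the $s_j$ may be arbitrary nonzero scalars, and
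\[
\sum_{i\leqs l}\zeta^{ij}d_i=\frac1l\sum_{k\in\mathbb{Z}/l\mathbb{Z}}\gamma_k\frac{s_{k+j}}{s_k}\qquad(0<j<l).
\]
With respect to degree in $s_0$, these $l-1$ Laurent polynomials have leading terms $s_0/(l\,s_{-j})$. The leading terms are algebraically independent, so the polynomials are too. This proves the required density.
\end{proof}

\begin{prop}\label{p:large}
There is a constant $c(n)$ such that $\delta(x,x')\leqs4$ whenever $q>c(n)$.
\end{prop}

\begin{proof}
Say that $x$ has \emph{Singer type} if $w^e$ is an $n$-cycle. If it does not, then some nontrivial element of $N_x$ has an eigenspace of dimension at least $2$ on $V$. Indeed, we can take $a_v$ for a nontrivial cycle $v$ of $w$ if $w$ is not an $n$-cycle, and a diagonal element $c_\pi$ if $n\mid e$. So if neither element has Singer type, then the result follows from Lemma \ref{l:par}(ii), applied to stabilisers of isotropic $1$-spaces. If $\bar T=\bar T'$, then $N_x\cap N_{x'}\ne1$ and $\delta(x,x')\leqs2$. We may therefore assume that $x$ has Singer type and $\bar T\ne\bar T'$.

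The subgroup $\la\bar T,\bar T'\ra$ is closed, connected and $F$-stable, and it properly contains $\bar T$. Its set of roots is nonempty and invariant under $-w^e$, hence under $-1$ and $w$. Since $n$ is prime, the corresponding root subgroups generate $\bar G$. It follows that the multiplication map $(\bar T\times\bar T')^k\to\bar G$ is dominant for $k=\dim\bar G$.

Let $\mu$ be the distribution on $\bar G^F$ of the product of a uniformly random $F$-fixed point of $(\bar T\times\bar T')^k$. By (LW), we can write $\mu=\mu_1+\mu_2$ with $\mu_i\geqs0$, where $\max\mu_1=O(1/|\bar G^F|)$ and $\mu_2$ has total mass $O(1/q)$.

We now use quasirandomness, in the manner of Gowers \cite{Gow}. Let $L$ be the space of complex functions on $\mathcal{Y}^F$ with mean zero, with the inner product given by the uniform probability measure. Let $D$ be the least degree of a nontrivial complex representation of $G_0$, so $D\to\infty$ as $q\to\infty$. Since $G_0$ is transitive on $\mathcal{Y}^F$, every irreducible constituent of the $\bar G^F$-module $L$ has degree at least $D$. By Parseval's identity, $\mu_1$ acts on each constituent with squared operator norm at most
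\[
D^{-1}|\bar G^F|\sum_g\mu_1(g)^2=O(1/D).
\]
Let $\Pi$ and $\Pi'$ be the orthogonal projections of $L$ given by averaging over $\bar T^F$ and $(\bar T')^F$. Then $\mu$ acts as $(\Pi\Pi')^k$, so
\[
\|\Pi\Pi'\|^{2k}=\|(\Pi\Pi'\Pi)^k\|\leqs\|(\Pi\Pi')^k\|=O(D^{-1/2}+q^{-1}).
\]

Let $\xi,\xi'\in L$ be the indicator functions of $\mathcal{R}_x$ and $\mathcal{R}_{x'}$, with their means subtracted. They have norm at most $1$, and $\Pi\xi=\xi$, $\Pi'\xi'=\xi'$. Therefore
\[
\frac{|\mathcal{R}_x\cap\mathcal{R}_{x'}|}{|\mathcal{Y}^F|}\geqs\rho^2-|(\xi,\xi')|\geqs\rho^2-\|\Pi\Pi'\|,
\]
which is positive for large $q$. For $\pi$ in this intersection, $c_\pi\in B_2(x)\cap B_2(x')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Theorem \ref{t:bln}(i), we may assume that $G$ is almost simple. Sporadic socles are covered by Theorem \ref{t:bln}(iv) and Proposition \ref{p:spor}, and alternating socles by Theorems \ref{t:3} and \ref{t:bln}(iii). So let $G$ be as in this section and not as in Theorem \ref{t:2}(ii). Take two nontrivial elements of $G$. By Lemma \ref{l:good}, we may assume that both are bad.

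Suppose one of them is parabolic. Then $G_0$ is not unitary of odd dimension, by Lemma \ref{l:badpar}. The other element is either parabolic or elliptic, and in the latter case it is adjacent to a parabolic element by Propositions \ref{p:ell}--\ref{p:uni}. So the distance is at most $4$ by Lemma \ref{l:badpar}. If both elements are elliptic, we apply Propositions \ref{p:ell}--\ref{p:uni} and \ref{p:large}.
\end{proof}

\section{Some related problems}\label{s:op}

Two questions separate Theorem \ref{t:2} from a full classification of the groups with $\dS(G)=5$.

\begin{prob}
Which of $\mathbb{B}$, ${\rm Co}_2$, ${\rm Co}_3$, ${\rm McL}$, ${\rm HN}$ and ${\rm O'N}$ have $\dS(G)=5$?
\end{prob}

For $\mathbb{B}$, the analogue of the element of order $59$ is an element of order $47$, with normaliser $47{:}23$. However, an element of order $23$ normalises a subgroup $2^{1+22}$, and the count in Section \ref{s:spor} is then no longer sufficient.

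\begin{prob}
Is $\dS(G)\leqs4$ for all but finitely many of the groups with $R(G)=1$ in Theorem \ref{t:2}(ii)?
\end{prob}

A positive answer would show that only finitely many groups with $R(G)=1$ have $\dS(G)=5$. Our argument does not reach fixed $q$ and large $n$, because the constants in Lemma \ref{l:dense} and Proposition \ref{p:large} depend on $n$.

\end{document}
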